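\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\e{\epsilon}
\def\ddc{{\rm dd}^c}
\def\tr{\mathop{\rm tr}}
\def\div{\mathop{\rm div}}
\def\SU{{\rm SU}}
\def\Sp{{\rm Sp}}
\begin{document}
\title{Transcendence of Quasi-ALE metrics\\ with holonomy $\SU(m)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $G$ be a finite subgroup of $\SU(m)$ and $X$ a crepant resolution of $\C^m/G$. Joyce \cite{Joyc1,Joyc2,Joyc3} constructed complete Ricci-flat K\"ahler metrics on $X$, called {\it ALE} when the singularity is isolated and {\it Quasi-ALE}, or {\it QALE}, in general. They come from solving a Monge--Amp\`ere equation, and the construction gives no formula. In \cite[\S 3.1--3.2]{Joyc2} he predicted that the holonomy group decides whether a formula exists. He announced that QALE metrics with holonomy $\Sp(m/2)$ are algebraic, and stated the belief that those with holonomy $\SU(m)$, $m\ge 3$, are not.

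This paper proves that they are not, for every non-isolated singularity and every K\"ahler class. Our main result is that {\it an algebraic Ricci-flat QALE K\"ahler metric is a product of flat, hyperk\"ahler and ALE factors}. Some ALE factors must be allowed, as Calabi's metric \cite{Cala} on the resolution of $\C^m/\mathbb Z_m$ is algebraic.

The idea is that each component of the singular set contributes a term to the K\"ahler potential at infinity, and the Monge--Amp\`ere equation makes these terms interact. Two components produce a logarithm unless their normal spaces are isoclinic. Three isoclinic components produce a transcendental term unless a holonomy invariant of the triple is trivial. These two conditions force a quaternionic structure on $\C^m$, and a third argument shows that $G$ preserves it.

In \S 1 we recall Joyce's estimates. The main result, Theorem \ref{main}, is stated in \S 2, with examples. Section 3 contains the local analysis which detects logarithms, and \S 4 applies it to pairs of components. Section 5 treats triples, and \S 6 the quaternionic case. The proof is assembled in \S 7, by induction on $m$.

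The earlier results known to us are on the algebraic side. Besides \cite{Cala}, there is Kronheimer's construction \cite{Kron} for $m=2$, and Carron's theorem \cite{Carr} that Joyce's metric on the Hilbert scheme of points in $\C^2$ is a hyperk\"ahler quotient metric. Bruzzo et al.\ \cite{BFFGM} study the K\"ahler quotient metric on the resolution of $\C^3/\mathbb Z_4$, and remark that it should not be Joyce's. Conlon, Degeratu and Rochon \cite{CDR} extend Joyce's analysis to other cones. Section 5 borrows two ideas: that three nonlinear waves create a new singularity, as in Rauch and Reed \cite{RaRe}, and that the four-point amplitude of the Monge--Amp\`ere equation vanishes in dimension two, as found by Ooguri and Vafa \cite{OoVa}.

We do not decide which ALE metrics are algebraic, we do not prove Joyce's converse for hyperk\"ahler metrics, and we do not exclude closed formulae involving transcendental functions.

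\section{Ricci-flat QALE K\"ahler manifolds}

Throughout, $G\subset\SU(m)$ is finite, $X$ is a crepant resolution of $\C^m/G$, and $g$ is a Ricci-flat QALE K\"ahler metric on $X$ in the sense of \cite[Def.~2.1]{Joyc2}. We begin with the notation of \cite[\S 1]{Joyc2}.

\begin{dfn} Let $V_i$, $i\in I$, be the fixed spaces of the subgroups of $G$, with $V_0=\C^m$ and $V_\infty={\rm Fix}(G)$. Let $W_i=V_i^\perp$, and let $A_i$ be the subgroup fixing $V_i$ pointwise. Write $j\preceq i$ if $W_j\subseteq W_i$. The set of $W_i$ is closed under sums. Let $P_i$ be the orthogonal projection to $W_i$, and put
\[ n_i=\dim W_i,\qquad \mu_i=|P_iz|,\qquad s_i=\mu_i^2,\qquad U=\C^m\setminus\textstyle\bigcup_{i\ne0}V_i. \]
A point of $V_i$ is {\it generic} if it lies on no $V_j$ with $j\not\preceq i$. Near such points $X$ is modelled on $V_i\times Y_i$, where $Y_i$ is a crepant resolution of $W_i/A_i$. The metric $g$ is asymptotic there to the product $g_i$ of a flat metric and a Ricci-flat QALE metric on $Y_i$. Thus $g_\infty=g$.
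\end{dfn}

\begin{dfn} A {\it root} is a minimal element $k$ of $I\setminus\{0\}$; we also call $W_k$ a root. Let $n\ge2$ be the least dimension of a root. A root is {\it short} if $n_k=n$, and {\it long} otherwise. The {\it root graph} joins two roots when they are not orthogonal. Two roots $j,k$ of equal dimension are {\it isoclinic} if $P_jP_kP_j=c^2P_j$ with $0\le c<1$.
\end{dfn}

If $k$ is a root then $A_k$ acts freely on $W_k\setminus\{0\}$, and $Y_k$ is ALE. As $Y_k$ has a crepant exceptional divisor, $A_k$ contains a {\it junior} element, by Ito and Reid \cite{ItRe}. This means one with eigenvalues $e^{2\pi i\theta_a}$, where $0\le\theta_a<1$ and the {\it age} $\sum\theta_a$ is 1.

We pull all the metrics back to $U$, and identify a real $(1,1)$-form with its Hermitian matrix, so that the flat metric is 1 and $\ddc f=(f_{a\bar b})$. Put
\[ \Delta f=\tr(\ddc f),\qquad Q(f,h)=\tr(\ddc f\cdot\ddc h). \]
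Our Laplacians have the opposite sign to those of \cite{Joyc2}.

\begin{thm}[Joyce] There are real functions $\phi_i$ on $U$, depending only on $P_iz$ and permuted by $G$, such that $\phi_0=0$, $g_i=1+\ddc\phi_i$ and $\det g_i=1$, with the following properties for some $R>0$.

{\rm(a)} Let $i\preceq a$. Where $\mu_j>R$ for all $j\preceq a$ with $j\not\preceq i$, the function $\phi_a-\phi_i$ extends smoothly to $V_i\times Y_i$, and for all $l\ge0$
\begin{equation}
\nabla^l(\phi_a-\phi_i)=\sum_{j\preceq a,\ j\not\preceq i}O\bigl(\mu_j^{2-2n_j}\nu^{-l}\bigr),\qquad \nu=1+\min_{0\ne j\preceq a}\mu_j.
\label{joyce}
\end{equation}

{\rm(b)} If $k$ is a root then $\nabla^l(\phi_k-u_k)=O(\mu_k^{3/2-2n_k-l})$ for large $\mu_k$, where $u_k=a_ks_k^{1-n_k}$ and $a_k<0$.
\label{joycethm}
\end{thm}

Part (b) is \cite[Th.~3.3]{Joyc1}. Part (a) combines Theorems 4.3 and 4.7 and Proposition 4.4 of \cite{Joyc2}; see also \cite[Ch.~9]{Joyc3}. These give potentials satisfying \eqref{joyce} relative to a metric which is an exact product near each $V_i$, and flat at distance more than $R$ from all of them. By Hartogs' theorem, $|z|^2+\phi_i$ continues from the flat region to a plurisubharmonic function on $\C^m$ which is a potential for $g_i$ on $U$. We write $\phi=\phi_\infty$.

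To study infinity we rescale. For a potential $\psi$ put $\psi^\e(z)=\e^2\psi(z/\e)$, and let $g_i^\e=1+\ddc\phi_i^\e$. Then \eqref{joyce} holds for $\phi_a^\e-\phi_i^\e$, with the $j^{\rm th}$ term multiplied by $\e^{2n_j}$ and with $\nu=\e+\min\mu_j$. Balls of radius a small multiple of $\nu$ have uniformly bounded geometry at that scale, so Schauder estimates apply on them.

The manifolds $V_i\times Y_i$ are complete, simply-connected and Ricci-flat, with Euclidean volume growth. So their Green's functions are comparable to $d(x,y)^{2-2m}$ \cite{LiYa}, and nonnegative subharmonic functions obey the mean value inequality \cite{LiSc}. By \cite{ChYa,LiYa}, bounds for a function and its Laplacian on a ball bound its gradient on a smaller ball. The constants do not depend on $\e$.

\section{Algebraic QALE metrics}

\begin{dfn} We call $g$ {\it algebraic} if on some nonempty open subset of $U$ its coefficients $g_{a\bar b}$ are algebraic over the field $\C(z,\bar z)$.
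\end{dfn}

A {\it quaternionic structure} on a Hermitian space is an antiunitary map $J$ with $J^2=-1$. It defines a complex symplectic form $\sigma(x,y)=\langle x,Jy\rangle$. A {\it quaternionic line} is a $J$-invariant complex plane.

\begin{dfn} Let $W_{i_1},\ldots,W_{i_p}$ be the spans of the connected components of the root graph. We call $g$ {\it standard} if $G=A_{i_1}\times\cdots\times A_{i_p}$ and $\phi=\phi_{i_1}+\cdots+\phi_{i_p}$, and for each $a$ either
\begin{itemize}
\item[(i)] $i_a$ is a root, or
\item[(ii)] $W_{i_a}$ has an $A_{i_a}$-invariant quaternionic structure, for which all the roots in $W_{i_a}$ are quaternionic lines and $\sigma$ is parallel for $g_{i_a}$.
\end{itemize}
Then $X$ is the Riemannian product $V_\infty\times Y_{i_1}\times\cdots\times Y_{i_p}$, where $Y_{i_a}$ is ALE in case (i) and hyperk\"ahler in case (ii).
\end{dfn}

We can now state the main theorem, which will be proved in \S 7.

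\begin{thm} Every algebraic Ricci-flat QALE K\"ahler metric is standard.
\label{main}
\end{thm}

\begin{cor} Suppose the singularities of $\C^m/G$ are not isolated. Then no QALE K\"ahler metric with holonomy $\SU(m)$ on a crepant resolution of $\C^m/G$ is algebraic.
\end{cor}

If $g$ is algebraic then, being real analytic, it is semialgebraic on all of $U$ \cite[\S 8.1]{BCR}. For generic $v\in V_i$ we have $g_i(z)=\lim_{t\to\infty}g(z+tv)$, so each $g_i$ is algebraic too. We shall use three standard facts about semialgebraic functions. A nonzero semialgebraic germ at $\e=0$ is asymptotic to $c\,\e^a$ with $a$ rational. A semialgebraic function of $(z,\e)$ has a convergent Puiseux expansion in $\e$, with algebraic coefficients, for $z$ in some nonempty open set. Lastly, the members of a semialgebraic family of functions of one variable satisfy nonzero polynomial equations of bounded degree, and hence so does any pointwise limit of them.

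\subsection{Examples}

The first two examples are Examples 3.5 and 3.6 of \cite{Joyc2}. The coefficients come from \eqref{logcoeff} below.

\begin{ex} Let $G=\mathbb Z_4$ be generated by ${\rm diag}(-1,i,i)$. There is one root, $W_1=\{z_1=0\}$. The leading term of $\phi-\phi_1$ is $-b|z|^{-4}$ with $b>0$. Its interaction with $u_1$ creates the term $12a_1b\,|z_1|^{-8}\log s_1$ near the $z_1$-axis.
\end{ex}

\begin{ex} Let $G=\mathbb Z_2^2$ be diagonal in $\SU(3)$. The roots are the three coordinate planes, which are not isoclinic. Near the $z_1$-axis the potential contains the term $-\frac43a_1(a_2+a_3)|z_1|^{-6}\log s_1$.
\end{ex}

\begin{ex} Let $G$ be the group of order 16 generated by the Pauli matrices, acting on the first factor of $\C^2\otimes\C^2$. Blowing up six disjoint surfaces in $K_{\mathbb{CP}^3}/\mathbb Z_2^2$ gives a crepant resolution. The six roots are pairwise isoclinic, so pairs give no obstruction. Here transcendence is detected by the triple interaction of \S 5.
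\end{ex}

\section{Analysis near a root}

Fix a root $k$ and a generic point $v_0$ of $V=V_k$. Write $W=W_k$, $Y=Y_k$, $d=n_k$, $z=(v,w)$, $r=|w|$, $s=r^2$ and $\nu=\e+r$. Let $\Delta_\e$ be the Laplacian of $g_k^\e$, and write $\Delta=\Delta_V+\Delta_W$. We work over a neighbourhood of $v_0$ independent of $\e$, which we shrink finitely often, and regard functions on $V\times Y$ as $A_k$-invariant functions of $z$. The letters $\delta$ and $N$ denote small and large positive constants, which may change from line to line. For a distribution $F$, let $\|F\|_{-2}$ be its norm as a functional on $C^2$ test functions.

\begin{dfn} A bounded family $f_\e$ of smooth functions on $V\times Y$ is {\it almost harmonic} if
\[ \Delta_\e f_\e=\e^{2n}\div Z_\e,\qquad\text{where}\quad\nabla^lZ_\e=O(\nu^{-3-l})\quad\text{for all $l\ge0$.} \]
It is {\it regular} if in addition there are vector fields $Z'_\e$ on $\C^m$, bounded in $C^\infty$, with $\int_{r\ge\e}|Z_\e-Z'_\e|=O(\e^\delta)$.
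\end{dfn}

Note that $r^{-3}$ is integrable, as $d\ge2$. For a smooth function $H$ define
\[ {\cal S}(H)=Q(u_k,H)-(\Delta_WH)\,\Delta u_k. \]
Here the derivatives of $u_k$ are taken as distributions, so that $\Delta u_k$ is a multiple of the delta function of $V$.

\begin{prop} Let $f_\e$ be almost harmonic. Then there is a bounded family of $A_k$-invariant functions $H_\e$ with $\Delta H_\e=0$, such that $f_\e-H_\e=O(\e^\delta)$, and $\nabla^l(f_\e-H_\e)=O(\e^\delta r^{-l})$ for $r\ge\e$ and $l\le3$. Moreover
\begin{equation}
\bigl\|\Delta f_\e-\e^{2d}{\cal S}(H_\e)-\e^{2n}\div(1_{r\ge\e}Z_\e)\bigr\|_{-2}=O(\e^{2n+\delta}).
\label{weak}
\end{equation}
In particular $\|\Delta f_\e\|_{-2}=O(\e^{2n})$.
\label{weakprop}
\end{prop}

\begin{proof} We drop the subscripts $\e$ on $f,Z,H$. Schauder estimates give $\nabla^lf=O(\nu^{-l})$. As $\Delta_\e f$ is bounded, the gradient estimate bounds $\nabla f$, so that
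\begin{equation}
|f(z)-f(z')|\le C\bigl(|z-z'|+\e\bigr).
\label{lip}
\end{equation}

Let $\zeta$ be a test function with $\|\zeta\|_{C^2}\le1$. We may take it $A_k$-invariant, so that it has no linear term in $w$. Let $\beta$ be a cut-off function equal to 0 on $[0,1]$ and 1 on $[2,\infty)$, and put
\[ \tilde\zeta=\zeta(v,0)+\beta(r/\e)\bigl(\zeta-\zeta(v,0)\bigr),\qquad D=\Delta\zeta-\Delta_\e\tilde\zeta. \]
Then $\tilde\zeta$ is smooth on $V\times Y$. By Theorem \ref{joycethm}(b), $D=O((\e/\nu)^{2d})$, and
\begin{equation}
D=\e^{2d}Q(u_k,\zeta)+O\bigl((\e/r)^{2d+1/2}\bigr)\qquad\text{for $r\ge2\e$.}
\label{Deq}
\end{equation}
Since $g_k^\e$ has the Euclidean volume form,
\begin{equation}
\int f\,\Delta\zeta=\int fD-\e^{2n}\int Z\cdot\nabla\tilde\zeta.
\label{parts}
\end{equation}

The right hand side is $O(\e)$. So if we mollify $f$ at scale $\e^\alpha$, for small $\alpha>0$, the result has Laplacian $O(\e^\delta)$. By \eqref{lip} it differs from $f$ by $O(\e^\alpha)$. This gives $H$, and the derivative estimates follow by interpolation.

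As $\int|D|=O(\e^{2d}|\log\e|)$, we may replace $f$ by $H$ on the right of \eqref{parts}, with error $O(\e^{2n+\delta})$. Similarly the last integral may be replaced by $\int_{r\ge\e}Z\cdot\nabla\zeta$. Write $H=H(v,0)+\tilde H$, where $\tilde H=O(r^2)$. The fibre Laplacians of $\zeta$ and $\tilde\zeta$ integrate to zero over each fibre, so
\[ \int H(v,0)\,D=\int\Delta_VH(v,0)\,(\zeta-\tilde\zeta)=O(\e^{2d+2}). \]
By \eqref{Deq}, $\int\tilde HD=\e^{2d}\int\tilde H\,Q(u_k,\zeta)+O(\e^{2d+1/2})$. The last integral is the value on $\zeta$ of $\sum\partial_b\bar\partial_a\bigl(\tilde H(u_k)_{a\bar b}\bigr)$. By the Leibniz rule and $\tilde H=O(r^2)$, this distribution is ${\cal S}(H)$.
\end{proof}

\begin{lem} Let $\phi'_\e,\phi''_\e$ solve $\det(1+\ddc\,\cdot\,)=1$, and differ from $\phi_k^\e$ by smooth functions on $V\times Y$ whose $l^{\,\rm th}$ derivatives are $O(\e^{2n}\nu^{-l})$ for all $l\ge0$. If $c_\e$ are constants and $f_\e=c_\e(\phi'_\e-\phi''_\e)$ is bounded, then $f_\e$ is almost harmonic and regular.
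\label{difflem}
\end{lem}

\begin{proof} Let $\omega',\omega'',\omega_k$ be the K\"ahler forms, and $\Theta=\sum_a(\omega')^a\wedge(\omega'')^{m-1-a}$. Then $\Theta$ is closed and $\ddc f_\e\wedge\Theta=0$, so $\nabla^lf_\e=O(\nu^{-l})$ by Schauder estimates. Also
\[ m\,\ddc f_\e\wedge\omega_k^{m-1}=-{\rm d}\bigl({\rm d}^cf_\e\wedge(\Theta-m\,\omega_k^{m-1})\bigr), \]
and $\Theta-m\,\omega_k^{m-1}=O(\e^{2n}\nu^{-2})$, with derivatives. Thus $f_\e$ is almost harmonic, and so are $\e^{-2n}(\phi'_\e-\phi_k^\e)$ and $\e^{-2n}(\phi''_\e-\phi_k^\e)$. To get $Z'_\e$, replace these three functions by their harmonic approximations, replace $\omega_k$ by the flat form, and keep only the terms of $\Theta-m\,\omega_k^{m-1}$ linear in the potentials. Then $Z_\e-Z'_\e=O(\e^\delta r^{-3}+\e^2r^{-5})$ for $r\ge\e$.
\end{proof}

The next result is our main tool.

\begin{prop} Let $k$ be short, and $f_\e$ almost harmonic and regular. Suppose the functions $\Delta_Vf_\e$ belong to one semialgebraic family, and $f_\e\to H$ off $V$ along a sequence $\e\to0$. Then $H$ is harmonic across $V$, and $\Delta_V^{n+1}(H|_V)=0$.
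\label{logprop}
\end{prop}

\begin{proof} By Proposition \ref{weakprop}, $H_\e\to H$ smoothly. Let $H_{\e,j}$ be the term of degree $j$ in the Taylor series of $H_\e$ in $w$, so that $H_{\e,1}=0$. Starting from $\eta_0=\eta_1=0$, we solve
\begin{equation}
\Delta_W\eta_j={\cal S}(H_{\e,j})-\Delta_V\eta_{j-2},\qquad 2\le j\le2n,
\label{hier}
\end{equation}
in distributions. Now $\Delta_W$ is invertible on functions homogeneous in $w$ of degree strictly between $2-2n$ and 0. So for $j<2n$ there is a unique solution homogeneous of degree $j-2n$. (For $j=2$, use that ${\cal S}(H_{\e,2})$ is the divergence of a vector field of degree $1-2n$.) For $j=2n$ the solution is a function of degree 0 plus a term $\ell_\e(v)\log s$. We claim that
\begin{equation}
\ell_\e=-\frac{a_k}{(2n-1)\,(n-2)!^2}\,\Delta_V^n(H_\e|_V).
\label{logcoeff}
\end{equation}

To see this, average over ${\rm U}(W)$. The average of $H_\e$ is $\sum h_p(v)s^p$, where
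\[ h_p=\frac{(-1)^p(n-1)!}{p!\,(n+p-1)!}\,\Delta_V^ph_0, \]
because $\Delta_Ws^p=p(p+n-1)s^{p-1}$. We have ${\cal S}(s)=(1-n)\Delta u_k$, and ${\cal S}(s^p)=a_k(n-1)^2p(p-1)s^{p-1-n}$ for $p\ge2$. Write the average of $\eta_{2p}$, for $1\le p<n$, as
\[ \bigl(x_p/(p-n)-a_k(n-1)p\,h_p\bigr)s^{p-n}, \]
and put $x_n=\ell_\e$. Then \eqref{hier} becomes $x_1=0$ and
\[ x_p=\frac{\Delta_Vx_{p-1}}{(p-1)(n+1-p)}-a_kn(n-1)p\,h_p,\qquad 2\le p\le n. \]
Hence
\[ x_n=-a_kn(n-1)\sum_{p=2}^n\frac{(-1)^p}{(n-p)!\,(n+p-1)!}\;\Delta_V^nh_0. \]
The sum is $\binom{2n-2}{n-2}\big/(2n-1)!$, which proves \eqref{logcoeff}.

Put $\eta=\sum\eta_j$. By \eqref{weak} and regularity,
\[ \e^{-2n}\Delta f_\e=\Delta\eta+\div Z'_\e+e_1+e_2, \]
where $e_1$ and all its $v$-derivatives are $O(r^{-1})$, and $\|e_2\|_{-2}=O(\e^\delta)$. For $r\ge\e$ each derivative of $e_2$ is $O(r^{-N})$, since this is true of the other terms. So by interpolation its first three derivatives are $O(\e^\delta r^{-N})$ for $r\ge2\e$. Cut $e_1,e_2$ off and let $\eta',\eta''$ be their Newton potentials. Then $\Delta_V\eta'$ is bounded in $C^{1/2}$. Splitting the kernel at distance $r/2$ gives $\Delta_V\eta''=O(\e^\delta r^{-N})$ for $r\ge4\e$. Finally $f_\e-\e^{2n}(\eta+\eta'+\eta'')$ is bounded in $C^\infty$.

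Fix $v$, a unit vector $w$ and an integer $M$. Taylor's theorem now gives
\[ \Delta_Vf_\e(v,rw)=L_\e(r)+\e^{2n}\Bigl(2\Delta_V\ell_\e(v)\log r+O(r^{1/2}+\e^\delta r^{-N})\Bigr)+O(r^M), \]
where $L_\e$ is a Laurent polynomial with exponents between $2-2n$ and $M$. Put $r=\e^\alpha x$ with $1\le x\le2$, where $0<\alpha<\delta/N$ and $M\alpha>2n$. Subtract $L_\e(r)$ and a constant, and divide by $\e^{2n}$. The resulting functions of $x$ lie in one semialgebraic family, and converge to a nonzero constant times $\Delta_V^{n+1}H(v,0)\log x$. Since $\log x$ is not algebraic, $\Delta_V^{n+1}H(v,0)=0$.
\end{proof}

\section{The interaction of two roots}

In \S 4--\S 6 we make the following assumptions, which the induction in \S 7 will supply: {\it $g$ is algebraic, $V_\infty=\{0\}$, the singularities of $\C^m/G$ are not isolated, and $g_i$ is standard for every $i\ne\infty$.} They have two immediate consequences.
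\begin{itemize}
\item[(S1)] If $i\ne\infty$ then $W_i$ is spanned by the roots it contains.
\item[(S2)] If $j,k$ are distinct roots which are not orthogonal, then $n_j=n_k=2$ or $V_j\cap V_k=\{0\}$.
\end{itemize}

\begin{lem} Let $i\in I$, and suppose that some root is not contained in $W_i$. Let $d$ be the least dimension of such a root, and $\cal L$ the set of those of dimension $d$. Then $\e^{-2d}(\phi^\e-\phi_i^\e)$ is bounded near the generic points of $V_k$ for each root $k\preceq i$, and converges on $U$ to $\sum_{l\in\cal L}u_l$.
\label{leadlem}
\end{lem}

\begin{proof} By (S1), if $j\not\preceq i$ then $n_j\ge d$, with equality only for $j\in\cal L$. So \eqref{joyce} gives the boundedness, and shows that subsequential limits $H$ exist, are harmonic on $U$, and satisfy $|H|\le C\sum_{\cal L}\mu_l^{2-2d}$.

Near a generic point of $V_l$, where $l\in\cal L$, put $f=\phi^\e-\phi_i^\e-\phi_l^\e$ and $r=\mu_l$. Applying \eqref{joyce} to $\phi-\phi_l$ and to $\phi-\phi_i$ gives
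\[ |\nabla^pf|\le Cr^{-p}\min\bigl(\e^{2n},\e^{2d}r^{2-2d}\bigr)\qquad\text{for $r>R\e$.} \]
Subtracting the three Monge--Amp\`ere equations then gives $\Delta f=O(\e^{2n+2d}r^{-2d-2})$. So if we cut $f$ off at $r\sim\e$, its Laplacian has $L^1$ norm $O(\e^{2n+2d-2})=o(\e^{2d})$. By dominated convergence, $H-u_l$ is harmonic across $V_l$.

Thus $H-\sum u_l$ is harmonic outside finitely many subspaces of codimension greater than $d$. It lies in $L^{(d+1)/d}_{\rm loc}$, so these are removable. Its mean modulus on large balls tends to zero, and so it vanishes.
\end{proof}

\begin{prop} In the situation of Lemma \ref{leadlem}, let $k\preceq i$ be a short root and $l\in\cal L$. If $l$ is short then $k,l$ are isoclinic, and if $l$ is long they are orthogonal.
\label{pairprop}
\end{prop}

\begin{proof} Put $V=V_k$ and $B_l=s_l|_V$, a nonzero semipositive Hermitian form of rank at most $d$. By Lemma \ref{difflem} and Proposition \ref{logprop}, $\Delta_V^{n+1}$ annihilates $\sum_{\cal L}a_lB_l^{1-d}$. Forms which are not proportional are coprime in $\C[v,\bar v]$, and proportional terms cannot cancel as all $a_l<0$. So $\Delta_V^{n+1}B_l^{1-d}$ has no poles, and being of negative degree it is zero.

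Diagonalize $B_l=\sum\beta_a|v_a|^2$. The vanishing of the leading pole shows that $B_l$ divides $\sum\beta_a^2|v_a|^2$. So the nonzero $\beta_a$ have a common value $\beta$. If there are $b$ of them, then $\Delta_V^{n+1}B_l^{1-d}$ is a nonzero multiple of $\prod_{p=0}^n(b-d-p)\cdot B_l^{-d-n}$. As $b\le d$, we have $b=d$. Therefore $P_l(1-P_k)P_l=\beta P_l$, that is, $P_lP_kP_l=(1-\beta)P_l$ with $\beta>0$. If $d>n$ then comparing ranks gives $\beta=1$.
\end{proof}

In the next case the second source is the origin.

\begin{prop} If the root graph is disconnected, or the roots do not span $\C^m$, then $g$ is standard.
\label{prodprop}
\end{prop}

\begin{proof} The spans $W_{i_a}$ of the components are proper subspaces, so the $g_{i_a}$ are standard. Put $G'=\prod A_{i_a}$ and $\phi'=\sum\phi_{i_a}$. Then $g'=1+\ddc\phi'$ is a complete Ricci-flat metric on a resolution $X'$ of $\C^m/G'$, which is a product of at least two noncompact factors. Let $\psi=\phi-\phi'$, a $G$-invariant function.

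We claim that outside compact sets $\psi$ is smooth on both $X$ and $X'$, and tends to zero. A sequence of points going to infinity has a subsequence along which, for some $i\ne\infty$, $\mu_j$ is bounded if $j\preceq i$ and tends to infinity otherwise. Let $j_a$ be the largest index below both $i$ and $i_a$. As $g_i$ is standard, $Y_i=\prod Y_{j_a}$ and $\phi_i=\sum\phi_{j_a}$. So $\psi=(\phi-\phi_i)-\sum(\phi_{i_a}-\phi_{j_a})$, and the claim follows from \eqref{joyce}.

The functions $|z|^2+\phi$ and $|z|^2+\phi'$ are plurisubharmonic on $X'$. Every exceptional prime divisor of $X'$ is noncompact, so by the claim they have the same generic Lelong number along it. Hence $g'+\ddc\psi$ is a positive current on $X'$, equal to $g$ over $U$. Since $\det g=\det g'$, the arithmetic-geometric mean inequality shows that $\psi$ is subharmonic on $(X',g')$. In the same way, $-\psi$ is subharmonic on $(X,g)$ outside a compact set.

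Suppose $\psi\not\equiv0$. Then $\psi<0$, and comparison with the two Green's functions gives $c|z|^{2-2m}\le-\psi\le C|z|^{2-2m}$ for large $z$, with $c>0$. So along a sequence $\e^{-2m}\psi^\e$ converges to a harmonic function on $\C^m\setminus\{0\}$ with the same bounds, which must be $-b|z|^{2-2m}$ with $b>0$. If $k$ is a short root then $0<\dim V_k<m$, so no power of $\Delta_{V_k}$ annihilates $|v|^{2-2m}$. This contradicts Lemma \ref{difflem} and Proposition \ref{logprop}.

Thus $g=g'$ on $U$. As $X$ and $X'$ are complete, simply-connected and real analytic, the local isometry $U/G'\to U/G$ extends to an isometry $X'\to X$ \cite[\S VI.6]{KoNo}. So $G=G'$.
\end{proof}

\section{The interaction of three roots}

In this section we also assume that {\it the short roots are pairwise isoclinic, and either $m=2n$, or $n=2$ and $m=6$.} For distinct short roots $j,k$, let $P_{jk}$ be the projection to $W_j+W_k$ and $s_{jk}=|P_{jk}z|^2$. We can identify $W_j+W_k$ with $\C^2\otimes\C^n$ so that $W_j=\alpha_j\otimes\C^n$ and $W_k=\alpha_k\otimes\C^n$, for unit vectors with $\langle\alpha_j,\alpha_k\rangle=c$. Hence
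\begin{equation}
(P_j-P_k)^2=(1-c^2)P_{jk}.
\label{cliff}
\end{equation}
We first show that the interaction of an isoclinic pair is rational.

\begin{lem} There is a homogeneous distribution $\chi_{jk}$ of degree $2-4n$ on $W_j+W_k$, with $\Delta\chi_{jk}=Q(u_j,u_k)$ as distributions away from $0$, which on $U$ is a polynomial divided by a power of $s_js_ks_{jk}$.
\end{lem}

\begin{proof} Call the roots 1 and 2, and use the coordinates $z_1,z_2\in\C^n$ given by $P_jz=\alpha_j\otimes z_j$. Let $\Lambda$ be their Gram matrix, and $D_{jk}=\sum_a\partial^2/\partial z_{j,a}\partial\bar z_{k,a}$. Then
\[ \Delta=D_{11}+D_{22}+c(D_{12}+D_{21}),\qquad Q(u_1,u_2)=c^2D_{12}D_{21}(u_1u_2). \]
As $D_{11}D_{22}(u_1u_2)$ is a multiple of $\delta_0$, away from 0 we have $Q(u_1,u_2)=-c^2\det(D)(u_1u_2)$.

For $t_1,t_2,t_3>0$ put $M=\left(\begin{smallmatrix}t_1+t_3&ct_3\\ ct_3&t_2+t_3\end{smallmatrix}\right)$. Up to a constant, the kernel of $\exp(t_1D_{11}+t_2D_{22}+t_3\Delta)$ is $K=(\det M)^{-n}\exp(-\tr M^{-1}\Lambda)$. So we may take $\chi_{12}$ to be a multiple of $\int\det(D)K\,{\rm d}t_1{\rm d}t_2{\rm d}t_3$. This converges as a tempered distribution, since its Fourier transform converges monotonically to a function which is $O(|\xi|^{-2})$. A computation at $M=1$ and a linear change of variables give
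\[ \det(D)K=(\det M)^{-1}\bigl[n(n-1)-(n-1)\tr M^{-1}\Lambda+\det M^{-1}\Lambda\bigr]K. \]
Here $\tr M^{-1}\Lambda=L/\det M$, where $L=t_1s_2+t_2s_1+t_3(1-c^2)s_{12}$. Integrating along rays in $t$ leaves the integral over the triangle $t_1+t_2+t_3=1$ of a linear combination of
\[ (\det M)^{n-2}L^{1-2n}\qquad\text{and}\qquad\det\Lambda\,(\det M)^{n-1}L^{-1-2n}. \]
Both are sums of terms $t^\beta L^{-|\beta|-3}$ with polynomial coefficients. By Feynman's formula, such a term integrates to a multiple of $s_2^{-\beta_1-1}s_1^{-\beta_2-1}s_{12}^{-\beta_3-1}$.
\end{proof}

\begin{prop} As distributions on $U$ we have
\begin{equation}
\phi^\e=\e^{2n}\sum_ju_j+\e^{4n}\sum_{j<k}\chi_{jk}+\sum_{2n<e\le4n}\e^eR_e+o(\e^{4n}),
\label{expand}
\end{equation}
where $j,k$ run over the short roots, and each $R_e$ is a sum of rational functions whose denominators are powers of a single $s_i$, $i\in I$.
\end{prop}

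\begin{proof} For any root $j$, Theorem \ref{joycethm}(b) and $\det g_j=1$ give $\Delta\phi_j=Cs_j^{-2n_j}+O(\mu_j^{-4n_j-1/2})$. Expanding in spherical harmonics, $\phi_j$ is a finite sum of homogeneous rational functions with denominators powers of $s_j$, plus $o(\mu_j^{2-4n})$. So it remains to study $\psi=\phi-\sum\phi_j$, summed over all roots.

Let $I'$ be the set of $i\ne0,\infty$ which are not roots, and $S'=\{0\}\cup\bigcup_{I'}V_i$. We claim that
\begin{equation}
\e^{-4n}\Delta\psi^\e\longrightarrow\textstyle\sum_{j<k}Q(u_j,u_k)\qquad\text{locally in $\|\,.\,\|_{-2}$ on $\C^m\setminus S'$.}
\label{second}
\end{equation}
On $U$ this follows from the Monge--Amp\`ere equations and Lemma \ref{leadlem} with $i=0$. Near a generic point of $V_k$, for a root $k$, apply \eqref{weak} and Lemma \ref{difflem} to $\e^{-2n}(\phi^\e-\phi_k^\e)$. Then $H_\e$ converges to $H=\sum_{j\ne k}u_j$, summed over short roots, and $Z'_\e$ converges smoothly. So the left hand side of \eqref{second} converges to a smooth function, plus ${\cal S}(H)$ if $k$ is short. In that case $\Delta_{W_k}u_j=c^2\Delta u_j=0$ near the point, so ${\cal S}(H)=Q(u_k,H)$. Thus the limit differs from the right hand side by a smooth function which vanishes on $U$. This proves \eqref{second}.

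We need a general remark. Let $\Psi$ be a distribution on $\C^m$ such that, on $\C^m\setminus\{0\}$, we have $\Psi(z/\e)\to0$ as distributions and $\e^{-4n}\Delta\Psi^\e\to0$ locally in $\|\,.\,\|_{-2}$. Cut $\Delta\Psi$ into a compactly supported piece and pieces $F_p$ supported where $|z|\sim2^p$. By Liouville's theorem $\Psi$ is the sum of their Newton potentials. Where $|z|\sim2^q$, the potential of $F_p$ is $o(2^{(2-4n)p})$ as a distribution if $p\ge q-2$. For smaller $p$ it is $o(2^{(2m-4n)p})$ times $|z|^{2-2m}$, with an error whose bound is smaller by a factor $2^{p-q}$. Summing over $p$ gives
\begin{equation}
\e^{-4n}\Psi^\e=c(\e)|z|^{2-2m}+o(1),
\label{dyadic}
\end{equation}
where $c(\e)=o(|\log\e|)$ if $m=2n$, and $c(\e)=0$ if $m>2n$.

Suppose $m=2n$. Then $I'$ is empty, as a standard $W_i$ containing two roots has dimension at least $2n$. So \eqref{dyadic} applies to $\Psi=\psi-\sum\chi_{jk}$. Since $\ddc\Psi$ is algebraic, $c(\e)$ is a Puiseux series up to $o(1)$, and so it converges. This proves \eqref{expand}.

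Now suppose $n=2$ and $m=6$. If $i\in I'$ then $W_i$ is either 4-dimensional and spanned by two short roots, or the orthogonal sum of roots of dimensions 2 and 3. There are no inclusions among these, so every nonzero point of $V_i$ is generic, and each pair of short roots lies in exactly one such $W_i$. Put
\[ \psi_i=\phi_i-\textstyle\sum_{\text{roots }j\preceq i}\phi_j,\qquad\Psi=\psi-\sum_{i\in I'}\psi_i. \]
Each $\psi_i$ is zero or is covered by the case $m=2n$. So by \eqref{dyadic} it is enough to show that $\e^{-8}\Delta\Psi^\e\to0$ locally in $\|\,.\,\|_{-2}$ on $\C^6\setminus\{0\}$. Off $S'$ this follows from \eqref{second} for $X$ and the $Y_i$.

Fix a nonzero point of $V_i$, where $i\in I'$. For $a\in I$ let $b(a)$ be the largest index below both $a$ and $i$. Replacing each $\phi_a$ by $\phi_{b(a)}$ turns $\Psi$ into zero. So $\e^{-4}\Psi^\e$ is a linear combination of functions $f=\e^{-4}(\phi_a^\e-\phi_{b(a)}^\e)$, which are bounded near the point by \eqref{joyce}. For dyadic $\mu\ge C\e$, cover the region $\mu_i\sim\mu$ by $O(\mu^{-4})$ balls of radius comparable to $\mu$, each meeting $V_k$ for at most one root $k$. On each ball, rescaled to unit size, we have $\|\Delta f\|_{-2}=O((\e/\mu)^4)$. This follows from Lemma \ref{difflem} and Proposition \ref{weakprop}, with $\e/\mu$ in place of $\e$, for balls centred on some $V_k$ with $k\preceq a$, and directly from the Monge--Amp\`ere equations for the others.

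Hence on a test function bounded in $C^2$, this region contributes $O\bigl(\mu^{-4}(\e/\mu)^4\mu^{10}\bigr)=O(\e^4\mu^2)$ to $\Delta f$. The region $\mu_i\le C\e$ contributes $O(\e^6)$, as $f$ is bounded. So the part of $\e^{-8}\Delta\Psi^\e$ in $\mu_i\le\lambda$ is $O(\lambda^2)$, uniformly for $\e\le\lambda$. Let $\e\to0$, and then $\lambda\to0$.
\end{proof}

The next lemma is a version of the amplitude computation in \cite{OoVa}.

\begin{lem} Let $x_{jk}$, for $j\ne k$ in $\{1,2,3\}$, have sum zero. Put $y_{jk}=x_{jk}+x_{kj}$, $E=x_{12}x_{23}x_{31}+x_{21}x_{32}x_{13}$, and
\[ {\cal A}=\sum_{\rm cyclic}\frac{x_{23}x_{32}}{y_{23}}(x_{12}+x_{13})(x_{21}+x_{31})-E. \]
Then ${\cal A}=-E^2/(y_{12}y_{23}y_{31})$.
\label{amplem}
\end{lem}

\begin{proof} Both sides have residue $x_{23}^2(x_{12}+x_{13})^2$ along $y_{23}=0$. So by symmetry their difference is a cubic polynomial. When $x_{32}=0$ both sides equal $-x_{23}x_{12}^2x_{31}^2/(y_{12}y_{31})$. By symmetry the cubic vanishes on six hyperplanes, and so is zero.
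\end{proof}

\begin{prop} Neither of the following can occur.

{\rm(a)} $\C^m=\C^2\otimes\C^n$, and the short roots are $\alpha\otimes\C^n$ for $\alpha$ in a finite set $\Sigma\subset\mathbb{CP}^1=S^2$. Some circle, not a great circle, contains exactly three points $\alpha_1,\alpha_2,\alpha_3$ of $\Sigma$.

{\rm(b)} $\C^m=\C^3\otimes\C^2$, and there are roots $\alpha_j\otimes\C^2$, where $\alpha_1,\alpha_2,\alpha_3$ is a basis of $\C^3$ and $\langle\alpha_1,\alpha_2\rangle\langle\alpha_2,\alpha_3\rangle\langle\alpha_3,\alpha_1\rangle\notin\R$.
\label{tripleprop}
\end{prop}

\begin{proof} Call the three roots $1,2,3$, take the $\alpha_j$ to be unit vectors, and put $c_{jk}=\alpha_j^*\alpha_k$. In both cases $c_{12}c_{23}c_{31}\notin\R$. Regard $z$ as a matrix with $n$ columns, and replace $z^*$ by an independent matrix $w$. Put $\Lambda_{jk}=\alpha_j^*zw\,\alpha_k$, so that $s_j=\Lambda_{jj}$. Let $T$ be the set of $(z,w)$ for which $P_1z,P_2z,P_3z$ are independent and $s_1=s_2=s_3=0$. It is a vector bundle over an open set in $\C^m$, so it is irreducible, and the ${\rm d}s_j$ are independent along it.

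First we show that no other $s_i$ with $i\ne0$ vanishes on $T$. In case (a), $T$ is the set where $z$ has rank 2 and $zw\in\C\,\Lambda_0$. Here $\Lambda_0$ is the invertible Hermitian matrix for which the circle is $\alpha^*\Lambda_0\alpha=0$, and $\tr\Lambda_0\ne0$ as the circle is not great. This deals with the short roots. If $n_i>n$ then $W_i$ contains a matrix $z$ of rank 2, and choosing $w$ with $zw=\Lambda_0$ gives $s_i=\tr\Lambda_0\ne0$. In case (b), if $s_i$ vanishes on $T$ then $P_iz$ is in the span of the $P_jz$ for general $z$. As $\C^m=W_1\oplus W_2\oplus W_3$ and each $P_j$ has rank 2, this forces $P_i=\sum\lambda_jP_j$ with constant $\lambda_j$. Then $W_i$ is the sum of the $W_j$ with $\lambda_j\ne0$, and since $P_i$ fixes these $W_j$, they are mutually orthogonal. So there is only one.

Put $N_{jk}=\sum_a\partial_as_j\,\bar\partial_as_k=c_{jk}\Lambda_{kj}$. On $T$ we have $N_{jj}=0$, and $N_{jk}+N_{kj}=-(1-|c_{jk}|^2)s_{jk}\not\equiv0$ by \eqref{cliff}. The $3\times3$ matrix $\Lambda$ has rank at most 2, so $\Lambda_{12}\Lambda_{23}\Lambda_{31}=-\Lambda_{21}\Lambda_{32}\Lambda_{13}$ on $T$. Its off-diagonal entries are nonzero at a general point of $T$. Hence
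\begin{equation}
N_{12}N_{23}N_{31}+N_{21}N_{32}N_{13}=2i\,{\rm Im}(c_{12}c_{23}c_{31})\,\Lambda_{21}\Lambda_{32}\Lambda_{13}\not\equiv0\quad\text{on $T$.}
\label{detN}
\end{equation}

Next we define the {\it symbol} of an algebraic function along $T$. Let $F$ be an algebraic closure of the function field of $T$. Completing $s_1,s_2,s_3$ to a coordinate system embeds the local ring of $T$ in $F[[s_1,s_2,s_3]]$. So the algebraic functions of $(z,w)$ embed, compatibly with derivatives, in the algebraically closed field of iterated Puiseux series in $s_1,s_2,s_3$ over $F$. Such a series has only finitely many terms in which all three exponents are negative integers. Write their sum as $p(\partial/\partial s_1,\partial/\partial s_2,\partial/\partial s_3)(s_1s_2s_3)^{-1}$, where $p\in F[\kappa_1,\kappa_2,\kappa_3]$. The symbol is the top homogeneous part of $p$.

Neither differentiation nor multiplication by a power series turns a discarded term into a retained one. So a differential operator which is regular along $T$ multiplies symbols by its principal symbol at $\sum\kappa_j{\rm d}s_j$, if that is nonzero. Put $x_{jk}=\kappa_j\kappa_kN_{jk}$. Then $\Delta$ multiplies symbols by ${\cal Q}=\sum x_{jk}$. This quadratic form is nondegenerate, and so irreducible.

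On some open set we have a Puiseux expansion $g^\e=1+\sum\e^eh_e$, where the $h_e$ are closed algebraic $(1,1)$-forms. For $e\le4n$ they are given by \eqref{expand}. The coefficient of $\e^{6n}$ in $\log\det g^\e=0$ gives
\[ \tr h_{6n}={\textstyle\frac12}\sum_{e+e'=6n}\tr(h_eh_{e'})-{\textstyle\frac13}\tr(h_{2n}^3). \]
The only polar divisors of the right hand side which contain $T$ are those of $s_1,s_2,s_3$. The terms with poles on all three are
\[ \sum_{\rm cyclic}Q(u_1,\chi_{23})-\tr(\ddc u_1\,\ddc u_2\,\ddc u_3)-\tr(\ddc u_1\,\ddc u_3\,\ddc u_2). \]
Taking symbols in the two variables $s_2,s_3$, the equation $\Delta\chi_{23}=Q(u_2,u_3)$ shows that the symbol of $\chi_{23}$ is $x_{23}x_{32}/y_{23}$ times that of $u_2u_3$. So $\tr h_{6n}$ has symbol a nonzero multiple of $(\kappa_1\kappa_2\kappa_3)^{n-2}{\cal A}$, where $\cal A$ is the polynomial in $\kappa$ defined by the formula in Lemma \ref{amplem}. By that lemma and \eqref{detN}, $\cal A$ is not divisible by $\cal Q$.

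But $h_{6n}$ is closed, so $\Delta(h_{6n})_{a\bar b}=\partial_a\bar\partial_b\tr h_{6n}$. Choose $a,b$ so that $\partial_a,\bar\partial_b$ have nonzero principal symbols. Then $\cal Q$ divides the product of $\cal A$ and some linear forms, a contradiction.
\end{proof}

\section{Quaternionic systems of roots}

When the roots are quaternionic lines, $G$ need only preserve $\sigma$ up to scale. We now show that if $g$ is algebraic then $G$ preserves it exactly.

\begin{prop} Suppose the short roots span $\C^m$, form a connected graph, and are quaternionic lines for a quaternionic structure $J$. Then $g$ is standard.
\label{quatprop}
\end{prop}

\begin{proof} Write $m=2q$, so that $q\ge2$. Any other quaternionic structure preserving the short roots is $\lambda_kJ$ on $W_k$. Both commute with the $P_k$, so $\lambda_j=\lambda_k$ for adjacent roots. Thus $J$ is unique up to a phase, and each $\gamma\in G$ multiplies $\sigma$ by a number $\lambda$ with $\lambda^q=\det\gamma=1$.

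There are no long roots. For if $l$ is one, then $n_l\ge\max(3,2q-2)$ by (S2). Let $\gamma\in A_l$ be junior. If $\lambda=1$ its age is $n_l/2>1$. If $\lambda\ne1$, then $\lambda$ is an eigenvalue of $\gamma$, because 1 is. As $A_l$ acts freely on $W_l\setminus\{0\}$, this gives $\gamma^q=1$, and the age is at least $n_l/q>1$.

For $i\ne\infty$ the metric $g_i$ is standard. By the uniqueness of $J$ on each factor, $\sigma$ is $A_i$-invariant and parallel for $g_i$. So outside a compact set in $X$, $\sigma$ is a holomorphic symplectic form, defined up to roots of unity. Let $\sigma'$ be the $(2,0)$-form got by using $g$ to lower the indices of the conjugate of the bivector $\sigma^{-1}$, normalized so that $\sigma'=\sigma$ for the flat metric. Put $\tau=\sigma'-\sigma$. The corresponding form for $g_i$ is parallel and decays, so it is zero. Hence $|\tau|\to0$ at infinity, by \eqref{joyce}.

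Holomorphic tensors on a Ricci-flat K\"ahler manifold are annihilated by $\nabla^*\nabla$. Also $\nabla^{0,1}\sigma=0$, $\nabla^{1,0}\sigma'=0$, and $*\bar\tau$ is a constant linear combination of the closed forms $\bar\sigma\wedge\omega^{m-2}$ and $\sigma^{q-1}\wedge\bar\sigma^q$. Therefore
\begin{equation}
\nabla^*\nabla\tau=0,\qquad\partial\tau=0,\qquad\partial^*\tau=0.
\label{taueq}
\end{equation}
If $\tau\equiv0$ then $\sigma$ is parallel. As $X$ is simply-connected and real analytic, $\sigma$ is then single-valued on $X$, that is, $G$-invariant, and $g$ is standard. So suppose $\tau\not\equiv0$.

The function $\sup_{|z|\ge t}|\tau|$ is semialgebraic, so it is asymptotic to $ct^{-a}$ with $a,c>0$. The forms $\tau_\e$ with coefficients $\e^{-a}\tau(z/\e)$ are $O(|z|^{-a})$ and semialgebraic, so they converge on $U$ to a solution $\tau_0$ of the flat equations \eqref{taueq}. It extends over $\C^m\setminus\{0\}$, being locally bounded there. Since $|\tau|$ is subharmonic, the maximum principle and mean value inequality show that $\tau_0\ne0$. As $|\tau_0|\le C|z|^{-a}$, we have
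\[ \tau_0=p(\partial,\bar\partial)\,|z|^{2-2m}, \]
where $p$ is a 2-form whose coefficients are homogeneous of degree $a-2m+2$ in the ring ${\cal R}=\C[\xi,\eta]/(\xi\cdot\eta)$.

Next we bound $a$. Since $\det g=1$, the arithmetic-geometric mean inequality gives $-\langle\sigma,\tau\rangle=|\sigma|^2-q\ge0$, with equality only where $\tau=0$. Write $\sigma=\partial\theta$, where $2\theta$ is the contraction of $\sigma$ with the Euler field. Invariant holomorphic forms extend to each $Y_i$, so $|\theta|=O(|z|)$ near infinity in $X$, by \eqref{joyce} and induction. Let $\beta$ be a cut-off function of $\e\rho$, equal to 1 for $\e\rho\le1$, where $\rho$ is a radius function as in \cite[Def.~5.1]{Joyc2}. The forms $\theta$ and $*\bar\tau$ are smooth on any resolution of $\C^m$ which maps to $X$. So Stokes' theorem gives
\[ \int_X\beta\,\bigl(|\sigma|^2-q\bigr)=\int_X\langle\partial\beta\wedge\theta,\tau\rangle=\e^{a-2m}\bigl({\cal F}(\tau_0)+o(1)\bigr), \]
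where $\cal F$ is the corresponding flat integral. The left hand side is bounded below by a positive constant. Hence $a\le2m$, and ${\cal F}(\tau_0)\ne0$ if $a=2m$.

By \eqref{taueq}, $\xi\wedge p=0$ and $\iota_\eta p=0$. The ideal $(\xi)$ has depth $m-1\ge3$ in the Cohen--Macaulay domain $\cal R$, so the Koszul complex is exact at 2-forms. Thus $p=\xi\wedge\alpha$, where $\deg\alpha\le1$ and $\alpha(\eta)=0$. It follows that $\alpha=c\,\xi+\iota_\eta\varpi$ for a constant 2-form $\varpi$. So $a=2m$, and with $\Gamma=|z|^{2-2m}$ we have
\begin{equation}
(\tau_0)_{bc}=\textstyle\sum_d\bigl(\Gamma_{b\bar d}\,\varpi_{dc}-\Gamma_{c\bar d}\,\varpi_{db}\bigr).
\label{tau0}
\end{equation}
By ${\rm U}(m)$-invariance, ${\cal F}(\tau_0)$ is a multiple of $\langle\sigma,\varpi\rangle$. Therefore $\langle\sigma,\varpi\rangle\ne0$.

Now fix a root $k$ and a constant bivector $\Xi\in\Lambda^2V_k$, and put $f_\e=\tau_\e(\Xi)$ near a generic point of $V=V_k$. As $\Xi$ is holomorphic on $V\times Y_k$ and $\nabla^*\nabla\tau_\e=0$, the $g^\e$-Laplacian of $f_\e$ is a multiple of $\div\bigl(\tau_\e(\nabla\Xi)\bigr)$. Here $\nabla\Xi=O(\e^4\nu^{-3})$, since $\Xi$ is parallel for $g_k^\e$. The Laplacians of $g^\e$ and $g_k^\e$ differ by an operator in divergence form with coefficients $O(\e^4\nu^{-2})$. Together with Schauder estimates for $\tau_\e$, this shows that $f_\e$ is almost harmonic. The semialgebraic function $\sup_{r\ge\e}r^{1/2}|\tau_\e-\tau_0|$ tends to zero, so it is $O(\e^\delta)$. Hence $f_\e$ is regular, as in Lemma \ref{difflem}.

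By Proposition \ref{logprop}, applied to real and imaginary parts, $\Delta_V^{n+1}$ annihilates $\tau_0(\Xi)|_V$. For indices in $V$, the mean of $\Gamma_{b\bar d}$ over a sphere in $V$ is $(1-m)\bigl(1-\frac m{m-2}\bigr)|v|^{-2m}\delta_{bd}$. So by \eqref{tau0} the spherical mean of $\tau_0(\Xi)|_V$ is a nonzero multiple of $\varpi(\Xi)|v|^{-2m}$. No power of $\Delta_V$ annihilates $|v|^{-2m}$. Thus $\varpi$ vanishes on every $V_k$, and so is orthogonal to each form $\sigma\bigl((1-P_k)\,\cdot\,,\cdot\,\bigr)$.

Finally, the Hermitian operator $\sum P_k$ commutes with $G$ and $J$. So it preserves each root and is scalar on it, and by connectedness it is scalar. Summing over $k$ gives $\langle\sigma,\varpi\rangle=0$, a contradiction.
\end{proof}

\section{The proof of Theorem \ref{main}}

Let $g$ be algebraic, and assume the theorem in dimensions less than $m$. If $V_\infty\ne\{0\}$ we apply it to $Y_\infty$, and if the singularity is isolated there is nothing to prove. Otherwise the assumptions of \S 4 hold. By Proposition \ref{prodprop} we may suppose that the root graph is connected and the roots span $\C^m$. We shall verify the hypotheses of Proposition \ref{quatprop}.

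\subsection{The short roots}

The short roots span $\C^m$. For suppose their span $W_i$ is proper. By Proposition \ref{pairprop} some root $l$ is orthogonal to $W_i$. By connectedness there is a root $l'$, not contained in $W_i$ and so long, which is not orthogonal to some short root $k$. Then $V_{l'}\cap V_k=\{0\}$ by (S2), so $V_{l'}\cap W_i^\perp=\{0\}$. As $W_i$ is $G$-invariant, this gives $V_{l'}\subseteq W_i$. Hence $W_l\subseteq W_i^\perp\subseteq W_{l'}$, which is impossible for distinct roots.

So there are at least two short roots. By Proposition \ref{pairprop} with $i=k$, they are pairwise isoclinic.

The short roots also form a connected graph. Otherwise the spans of its components give an orthogonal splitting $\C^m=E_1\oplus\cdots\oplus E_p$ with $p\ge2$, and there is a long root $l$. A junior element $\gamma\in A_l$ permutes the $E_a$. A cycle of length $t\ge2$ contributes at least $\frac12(t-1)\dim E_a\ge1$ to the age of $\gamma$. Equality would force the eigenvalues of $\gamma$ to be $-1,-1,1,\ldots,1$, and so $n_l=2$. Thus $\gamma$ preserves each $E_a$. Now $l$ is not orthogonal to some short root $k$, say in $E_1$. By (S2), $\gamma$ fixes no nonzero vector of $E_2\subseteq V_k$. So $E_2\subseteq W_l$, again contradicting the minimality of $l$.

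It remains to find $J$. Call a linear map {\it conformal} if it is a multiple of a unitary map. If $B$ and $1+B$ are both conformal then $B+B^*$ is scalar, so all the eigenvalues of $B$ are $\lambda$ or $\bar\lambda$ for one number $\lambda$. In dimension 2 this says that $B$ is scalar or lies in $\mathbb H=\R\cdot\SU(2)$.

\subsection{The case $m=2n$}

We use the classical relation between isoclinic planes and Clifford systems \cite{Wong}. By \eqref{cliff}, the real span $\cal C$ of the involutions $2P_j-1$, for short $j$, consists of matrices with scalar square. Fix a short root, called 1. The elements of $\cal C$ orthogonal to $2P_1-1$ anticommute with it. So they are determined by their blocks $V_1\to W_1$, which form a real vector space $\cal B$ of conformal maps. By connectedness ${\cal B}\ne0$, and $\gamma{\cal B}={\cal B}$ for $\gamma\in A_1$. In particular $1+\gamma$ is conformal on $W_1$.

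If $n\ge3$, take $\gamma$ junior. Two distinct conjugate eigenvalues would make its age greater than 1, so $\gamma=e^{2\pi i/n}$ on $W_1$. Then $\cal B$ is a complex vector space whose nonzero elements are invertible, and so is a complex line. If $n=2$, identify $V_1$ with $W_1$ so that $1\in\cal B$. Then ${\cal B}\subseteq\C\cup\mathbb H$, so ${\cal B}=\C$ or ${\cal B}\subseteq\mathbb H$. In the last case all the $P_j$ commute with a quaternionic structure, as required.

So suppose $\cal B$ is a complex line. Then $\C^m=\C^2\otimes\C^n$, and $\cal C$ is spanned by the Pauli matrices. The short roots correspond to a finite set $\Sigma\subset S^2$ spanning $\R^3$. For each of them $A_j$ acts on $W_j$ by scalars, and so acts on $S^2$ by nontrivial rotations about the corresponding point of $\Sigma$. These rotations preserve $\Sigma$ and generate a finite, noncyclic group.

If the group is dihedral, then $\Sigma$ lies in the union of the poles and the equator, and contains a pole and two equatorial points which are not antipodal. The circle through these is not great, and contains no other point of $\Sigma$. Otherwise let $x\in S^2$ lie on an axis of order 3. The group has three orbits with nontrivial stabilizer, and each has exactly three points nearest to $x$, other than $x$ itself. To the nearest degree, their distances from $x$ are $55^\circ,71^\circ,109^\circ$ for the tetrahedral group, $35^\circ,55^\circ,71^\circ$ for the octahedral group, and $21^\circ,37^\circ,42^\circ$ for the icosahedral group. As $\Sigma$ is a union of such orbits, some circle centred at $x$, not great, contains exactly three points of $\Sigma$. In every case this contradicts Proposition \ref{tripleprop}(a).

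\subsection{The case $m>2n$}

Here $n=2$ by (S2). For adjacent short roots $j,k$, the conformal map $P_k:W_j\to W_k$ induces a unitary map $\Lambda^2W_j\to\Lambda^2W_k$. This is a connection on the graph of short roots, and we claim that its holonomy is trivial.

Consider first a triangle $1,2,3$. Put $L=P_1P_2P_3|_{W_1}$, and suppose $\det L$ is not positive. Let $1\ne\gamma\in A_1$. As $\gamma W_2$ is a short root, the map
\[ P_3\gamma|_{W_2}=P_3|_{W_2}+P_3(\gamma-1)P_1|_{W_2} \]
is conformal. So is each term on the right, since $\gamma-1\in\mathbb H$ on $W_1$. Hence $L(\gamma-1)$ is scalar or lies in $\mathbb H$, and the determinant excludes the latter. Comparing $\gamma$ with $\gamma^{-1}$ shows that $\gamma=-1$ on $W_1$, and that $L$ is a scalar which is not real. So the three roots are $\alpha_j\otimes\C^2$, with $\langle\alpha_1,\alpha_2\rangle\langle\alpha_2,\alpha_3\rangle\langle\alpha_3,\alpha_1\rangle\notin\R$. If their span $W_i$ were proper then $g_i$ would be standard, so $L$ would commute with a quaternionic structure. Thus they span $\C^m$, and $m=6$. This contradicts Proposition \ref{tripleprop}(b).

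Now take a shortest cycle with nontrivial holonomy. It has length at least 4 and no chords. Let $1,2,3,4$ be consecutive vertices, and $1\ne\gamma\in A_2$. Then $\gamma$ fixes $W_4$ pointwise and acts trivially on $\Lambda^2W_2$. So replacing $W_3$ by $\gamma W_3$ does not change the holonomy. But $P_1\gamma|_{W_3}=P_1(\gamma-1)P_2|_{W_3}\ne0$, so $W_1,W_2,\gamma W_3$ form a triangle, and we can drop $W_2$ from the cycle. This contradiction proves the claim.

Hence we can choose unit vectors in the lines $\Lambda^2W_j$ which are parallel for the connection. They define quaternionic structures $J_j$ on the $W_j$ with $P_kJ_j=J_kP_k$ on $W_j$. Then $\langle J_jx,J_ky\rangle=\overline{\langle x,y\rangle}$ for all $x\in W_j$ and $y\in W_k$. So the $J_j$ extend to a quaternionic structure $J$ on $\sum W_j=\C^m$.

In both cases Proposition \ref{quatprop} applies, and $g$ is standard. This completes the induction. \hfill$\Box$

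\end{document}
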